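\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\de}{\partial}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator*{\osc}{osc}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Failure of quadratic rigidity]
{Failure of quadratic rigidity for a class of Hessian type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct real analytic entire solutions of the $p$-Monge--Amp\`ere equation that are nonnegative, semiconvex and of at most quadratic growth, but are not polynomials. We also give two applications to interior regularity.
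\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a $C^2$ function on an open subset of $\R^n$, and let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $D^2u$. For $I\subset\{1,\dots,n\}$, put $\lambda_I=\sum_{i\in I}\lambda_i$. The subject of this paper is the $p$-Monge--Amp\`ere equation
\begin{equation}\label{pMA}
\mathcal{M}_p(D^2u):=\prod_{|I|=p}\lambda_I=1 .
\end{equation}
It is the Monge--Amp\`ere equation for $p=1$ and the Poisson equation for $p=n$. For $p=n-1$ it reads $\det\eta=1$ with $\eta=(\Delta u)I-D^2u$, which is the top order member of the family studied by Chu--Jiao \cite{CJ}. Equation \eqref{pMA} is elliptic on the following class, which goes back to Sha \cite{Sha}, Wu \cite{Wu} and Harvey--Lawson \cite{HL}.

\begin{definition}
A $C^2$ function $u$ is called $p$-convex if at every point the eigenvalues of $D^2u$ lie in the cone
\[
\cP_p=\{\lambda~|~\lambda_I>0\ \text{for all } |I|=p\}.
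\]
\end{definition}

We prove that the Liouville theorem fails for \eqref{pMA}, even when two of the standard rigidity hypotheses are imposed together.

\begin{theorem}\label{main}
Let $4\leq p\leq n-4$, and assume that $n$ is even if $p=4$. Then \eqref{pMA} has a real analytic $p$-convex solution $u$ on $\R^n$ which is not a polynomial and which satisfies, for some constant $C$,
\begin{equation}\label{bounds}
0\leq u(x)\leq C(1+|x|^2),\qquad D^2u(x)\geq -CI\qquad\text{for all }x\in\R^n .
\end{equation}
\end{theorem}

Second order estimates for \eqref{pMA} and the corresponding curvature equation, with a right hand side depending on the gradient, were obtained in \cite{CJ} for $p=n-1$ and by Dong \cite{Dong} for $p\geq n/2$. For the $k$-Hessian equation $\sigma_k(D^2u)=f(x,u,Du)$, the global estimate has recently been proved for every $k$ by Ren--Wang--Yin \cite{RWY}. Estimates of this kind are either global or, like \cite[Theorem 1.5]{CJ}, carry a weight that vanishes on the boundary of a sublevel set. The basic test of what survives without boundary information is whether entire solutions must be quadratic polynomials. Some hypothesis is needed, as Warren \cite{Warren} showed for $\sigma_k=1$ with $n\geq 2k-1$. Three hypotheses are in common use.

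The first is a lower bound $u\geq c|x|^2-C$ with $c>0$, which makes the sublevel sets compact. For $\sigma_k=1$ see Bao--Chen--Guan--Ji \cite{BCGJ}, Li--Ren--Wang \cite{LRW} and Hu--Jiao \cite{HJ}. For \eqref{pMA} the closest earlier works are those of Dinew \cite{Dinew} and Chu--Dinew \cite{CD}, where ``quadratic growth'' refers to this lower bound.

The second is the upper bound $|u|\leq C(1+|x|^2)$. It implies rigidity for all concave uniformly elliptic equations by the Evans--Krylov theorem. It also does so for $\sigma_2=1$ in every dimension, by the interior estimate of Li--Wu \cite{LW}.

The third is convexity or semiconvexity, as in the theorem of J\"orgens, Calabi and Pogorelov. For $\sigma_2=1$, Chang--Yuan \cite{CY} treated almost convex solutions and Shankar--Yuan \cite{SY} all semiconvex solutions. Zhou--Zhu \cite{ZZ} proved that convex entire solutions of $\sigma_k=1$ are quadratic for every $k$. Qiu--Yan--Zhou--Zhu \cite{QYZZ} proved the same for semiconvex admissible solutions of $\sigma_k/\sigma_l=1$ with $k-l\leq2$.

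Like $\sigma_k$, the operator $\mathcal{M}_p$ is a rotation invariant hyperbolic polynomial, and a suitable root of it is concave. Theorem \ref{main} shows that the second and third groups of results do not extend to this class of equations. To our knowledge, it gives the first concave $O(n)$-invariant equation with a nonquadratic entire solution satisfying \eqref{bounds}. Warren's solutions grow exponentially and are not semiconvex.

We do not settle the same question for $\sigma_k=1$ with $k\geq3$ (see Remark \ref{sigmak}), nor for \eqref{pMA} outside the stated range of $p$. In particular the case $p=n-1$ is left open.

The proof of Theorem \ref{main} has three parts. First, a shooting argument produces a solution $U$ which is homogeneous of degree two and vanishes on two subspaces. It is unstable and is not obtained from ordered barriers. The key step is a transversality property, which we derive from a comparison with the monomial $s^{7/4}t^{1/4}$. Second, we solve the Dirichlet problem with boundary values slightly below $U$ and rescale. This is modelled on the desingularization of minimal cones by Bombieri--De Giorgi--Giusti \cite{BDG} and Hardt--Simon \cite{HS}. Third, we show that the limit is smooth. Most of its sublevel sets are unbounded, so we use the form of Pogorelov's estimate in which the cutoff comes from an admissible comparison function, as in Chou--Wang \cite{CW}, Mooney \cite{Mooney} and \cite{LW}. The comparison function is homogeneous of degree less than two and vanishes on the same two subspaces.

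The construction has two applications. The first describes the solution at infinity, where it becomes a singular homogeneous solution. For uniformly elliptic equations, such solutions exist only in the absence of concavity (see \cite{NTV}).

\begin{theorem}\label{cone}
Let $n$ and $p$ be as in Theorem \ref{main}. There is a nonnegative semiconvex viscosity solution $U$ of \eqref{pMA} on $\R^n$ which is homogeneous of degree two. Its zero set is the union of two subspaces. It is analytic outside this set and is not $C^{1,1}$ near any point of it. The solution in Theorem \ref{main} can be chosen so that $R^{-2}u(Rx)\to U(x)$ locally uniformly as $R\to\infty$.
\end{theorem}

Pogorelov's singular solutions \cite{Pog} are convex, so they only rule out interior upper bounds for the Hessian. The second application shows that for \eqref{pMA} there is no interior lower bound either.

\begin{theorem}\label{lower}
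Let $n$ and $p$ be as in Theorem \ref{main}. There are $\gamma\in(1,2)$, $c>0$, a Lipschitz viscosity solution $v$ of \eqref{pMA} near the origin, and sequences $x_j\to0$, $0\neq h_j\to0$, such that
\[
v(x_j+h_j)+v(x_j-h_j)-2v(x_j)\leq -c|h_j|^{\gamma}.
\]
Moreover, for smooth $p$-convex solutions of \eqref{pMA} there is no interior lower bound for $D^2u$ in terms of $\|u\|_{C^1}$.
\end{theorem}

\section{Preliminaries}

We first remove some variables. Let $l=4$ if $n-p$ is even and $l=5$ if $n-p$ is odd, and put
\[
m=\frac{n-p+l}{2},\qquad d=p-l .
\]
The hypotheses of Theorem \ref{main} give $d\geq0$ and $m\geq l$, and we have $n=2m+d$. For $J\subset\{1,\dots,2m\}$, define
\[
\omega_J=\binom{d}{p-|J|}\Big/\binom{n}{p}.
\]
These weights depend only on $|J|$ and sum to one. They vanish for $|J|<l$ and are positive for $|J|=l$. On the cone $\cP_l\subset\R^{2m}$, let
\[
f(\lambda)=\prod_J\left(\frac{\lambda_J}{|J|}\right)^{\omega_J}.
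\]
A vector $(\lambda,0)\in\R^{2m}\times\R^d$ lies in $\cP_p$ if and only if $\lambda\in\cP_l$. In that case $\mathcal{M}_p(\lambda,0)$ is a constant multiple of $f(\lambda)^{\binom np}$. It is therefore enough to prove the three theorems for the equation
\begin{equation}\label{eq}
F(D^2u):=f(\lambda(D^2u))=1\quad\text{in }\R^{2m}.
\end{equation}
Indeed, a fixed multiple of a solution of \eqref{eq}, extended as a constant in the other $d$ variables, solves \eqref{pMA}.

We also write $\cP_l$ for the convex cone of symmetric matrices with eigenvalues in $\cP_l$, and we call $l$-convex functions \emph{admissible}. They are strictly subharmonic on every affine subspace of dimension at least $l$. The function $F$ is analytic, concave and homogeneous of degree one on $\cP_l$. It vanishes on $\de\cP_l$, and $F(I)=1$. Moreover,
\begin{equation}\label{fi}
f_i:=\frac{\de f}{\de\lambda_i}=f\sum_{J\ni i}\frac{\omega_J}{\lambda_J}>0,
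\end{equation}
and $f_i\geq f_j$ whenever $\lambda_i\leq\lambda_j$. For $A\in\cP_l$ and $B\in\ov{\cP}_l$, concavity and homogeneity give $F(A+B)\geq F(A)$ and $F^{ij}(A)B_{ij}\geq0$. Also, $f$ tends to infinity when one eigenvalue does and the others are fixed. For such an operator, the Dirichlet problem for \eqref{eq} in a ball with smooth boundary values has a unique admissible solution that is smooth up to the boundary. This is due to Caffarelli--Nirenberg--Spruck \cite{CNS}; see also Trudinger \cite{Tr}.

Write $z=(x,y)\in\R^m\times\R^m$ and
\[
s=|x|,\qquad t=|y|,\qquad r=|z|,\qquad Z=\{s=0\}\cup\{t=0\}.
\]
All balls are centered at the origin unless a center is indicated. A function is \emph{symmetric} if it has the form $u(s,t)$ with $u(s,t)=u(t,s)$.

By a \emph{weak solution} on a closed ball we mean a uniform limit of smooth, symmetric, admissible solutions of \eqref{eq} on that ball. An entire weak solution is a function on $\R^{2m}$ that is a weak solution on every closed ball. Weak solutions are viscosity solutions, and they satisfy the comparison principle. Every continuous symmetric function on a sphere is the boundary value of a weak solution. To see this, approximate it uniformly by smooth symmetric functions and use uniqueness and comparison. The rescalings
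\[
T_\mu u(z)=\mu^{-2}u(\mu z),\qquad\mu>0,
\]
take weak solutions to weak solutions.

\begin{lemma}\label{grad}
Let $u$ be a smooth symmetric admissible solution of \eqref{eq} on $\ov{B}_{4R}$. Then $u$ is nondecreasing in $s$ and in $t$, and
\[
D^2u\geq-\frac{C}{R^2}\Big(\osc_{B_{4R}}u\Big)I\ \ \text{in }B_{2R}\setminus B_{R/2},\qquad
|Du|\leq\frac{C}{R}\osc_{B_{4R}}u\ \ \text{in }B_R,
\]
where $C$ depends only on $m$.
\end{lemma}

\begin{proof}
Since $u$ is subharmonic and radial in $y$, the function $t^{m-1}u_t$ is nonnegative and nondecreasing in $t$. The same holds in the variable $s$. In particular
\[
u(s,2t)-u(s,t)\geq 2^{1-m}\,t\,u_t(s,t).
\]
At a point of the annulus with $t\geq s$, this gives $u_t/t\leq CR^{-2}\osc u$. Now $u_t/t$ is an eigenvalue of $D^2u$ of multiplicity at least $m-1\geq l-1$. Hence admissibility forces $D^2u\geq-(l-1)(u_t/t)I$. By symmetry, this proves the first estimate.

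The first estimate and the bound on the oscillation give the gradient bound on $\de B_R$. It extends to $B_R$ by the maximum principle, because the first derivatives of $u$ solve the linearized equation.
\end{proof}

Thus weak solutions are nondecreasing in $s$ and $t$. Moreover, a locally bounded sequence of weak solutions on balls exhausting $\R^{2m}$ has a subsequence that converges locally uniformly to an entire weak solution.

The next lemma follows the arguments of Chou--Wang \cite{CW} and Sheng--Urbas--Wang \cite{SUW}.

\begin{lemma}\label{pog}
Let $\Omega$ be a bounded open set and let $u,w\in C^\infty(\ov\Omega)$. Suppose that $u$ is an admissible solution of \eqref{eq} and that $D^2w\in\ov\cP_l$. Suppose also that $\zeta=w-u$ is positive in $\Omega$ and vanishes on $\de\Omega$, and that $\zeta,|Du|,|Dw|\leq K$. Then $\zeta^8|D^2u|\leq C(m,K)$.
\end{lemma}

\begin{proof}
Since $\Delta u>0$, it suffices to bound the largest eigenvalue $\lambda_1$. Let $\ve=1/(4K^2)$ and consider a maximum point of
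\[
\log\lambda_1+8\log\zeta+\frac{\ve}{2}|Du|^2 .
\]
Choose coordinates in which $D^2u$ is diagonal there, with $u_{11}=\lambda_1$. We may replace $\lambda_1$ by $u_{11}$ in the test function. Let $L=F^{ij}\de_{ij}$ and $E=\sum_i f_i\lambda_i^2$. We have $L\zeta\geq-1$, and the concavity of $f$ gives
\[
Lu_{11}\geq2\sum_{\lambda_i<\lambda_1}\frac{f_i-f_1}{\lambda_1-\lambda_i}u_{11i}^2 .
\]
At the maximum point,
\begin{equation}\label{crit}
\frac{u_{11i}}{\lambda_1}+\frac{8\zeta_i}{\zeta}+\ve u_i\lambda_i=0
\end{equation}
and
\begin{equation}\label{second}
0\geq\frac{Lu_{11}}{\lambda_1}-\sum_if_i\left(\frac{u_{11i}^2}{\lambda_1^2}+\frac{8\zeta_i^2}{\zeta^2}\right)+\ve E-\frac{8}{\zeta}.
\end{equation}

Suppose first that $f_i\geq5f_1$ and $\lambda_i\geq-\lambda_1/4$. Then the $i$-th term in the lower bound for $Lu_{11}/\lambda_1$ is at least $\frac{32}{25}f_iu_{11i}^2/\lambda_1^2$. By \eqref{crit}, the $i$-th bracket in \eqref{second} is at most $\frac54u_{11i}^2/\lambda_1^2+2\ve^2K^2\lambda_i^2$.

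For every other index we have $f_i\lambda_1^2\leq16E$. By \eqref{crit}, the bracket is then at most $C\zeta^{-2}+2\ve^2K^2\lambda_i^2$. Altogether,
\[
0\geq\frac{\ve}{2}E-\frac{CE}{\zeta^2\lambda_1^2}-\frac8\zeta .
\]
Finally, \eqref{fi} and $\lambda_J\leq|J|\lambda_1$ give $f_1\lambda_1\geq1/(2m)$, so $E\geq\lambda_1/(2m)$. Hence $\zeta\lambda_1\leq C$ at the maximum point, and the lemma follows.
\end{proof}

\section{The homogeneous solution}

Let $u(s,t)$ be homogeneous of degree two and of class $C^2$ outside $Z$, with $u_s,u_t>0$. Put
\[
\tau=\log\frac ts,\qquad a=\frac{u_s}{s},\qquad b=\frac{u_t}{t},\qquad X=\frac ab,\qquad\rho=\frac{as^2}{bt^2}=Xe^{-2\tau}.
\]
Then $a$ and $b$ are functions of $\tau$, and $u=\frac12(as^2+bt^2)$. The identity $u_{st}=u_{ts}$ becomes $s^2a'+t^2b'=0$. With $S=(\log X)'$, this says
\begin{equation}\label{ode}
(\log a)'=\frac{S}{1+\rho},\qquad(\log b)'=-\frac{\rho S}{1+\rho},\qquad(\log\rho)'=S-2 .
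\end{equation}
Conversely, positive functions $a,b$ satisfying \eqref{ode} come from the function $u=\frac12(as^2+bt^2)$.

Since $u_{ss}=a-a'$, $u_{tt}=b+b'$ and $u_{st}=sa'/t$, we find
\begin{equation}\label{hess}
D^2u=H(a,b,\rho,S):=\Lambda-S\,\xi\otimes\xi,
\end{equation}
where
\[
\Lambda=\operatorname{diag}(aI_m,bI_m),\qquad
\xi=\frac{1}{\sqrt{1+\rho}}\left(\sqrt a\,\frac xs,\,-\sqrt{\rho b}\,\frac yt\right).
\]
The eigenvalues of $H$ are $a$ and $b$, each repeated $m-1$ times, and two numbers $\lambda_\pm$ with
\begin{equation}\label{block}
\lambda_++\lambda_-=a+b-\frac{S(a+\rho b)}{1+\rho},\qquad\lambda_+\lambda_-=ab(1-S).
\end{equation}

Suppose that $a\geq b$ and $S\geq0$. Then $\lambda_-\leq b\leq\lambda_+\leq a$. Hence, for $j\in\{4,l\}$, we have $H\in\cP_j$ if and only if $H+(j-1)bI>0$. By \eqref{hess}, this is equivalent to $S\,\Theta_j<1$, where
\[
\Theta_j(X,\rho)=\frac{\chi_j+\rho/j}{1+\rho}=\frac1j+\frac{\chi_j-1/j}{1+\rho},\qquad\chi_j=\frac{X}{X+j-1}.
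\]
For $X\geq1$ we have $1/j\leq\Theta_j\leq1$ and $\Theta_l\leq\Theta_4$.

We begin with the comparison function. For $0<\kappa\leq1$, let $\rho_\kappa(X)$ be the solution on $X\geq1$ of
\begin{equation}\label{model}
\frac{d\log\rho}{d\log X}=1-\frac2\kappa\,\Theta_4(X,\rho),\qquad\rho(1)=1 .
\end{equation}

\begin{lemma}\label{W}
There are $\kappa\in(0,1)$ and $c>0$ such that $\rho_\kappa(X)\geq cX^{1/4}$. Put $\gamma=1+\kappa$. There is a continuous symmetric function $W$, homogeneous of degree $\gamma$, which vanishes on $Z$, is $C^2$ outside $Z$, and satisfies
\[
0<W\leq C\min(s,t)^\gamma,\qquad D^2W\in\ov\cP_4\qquad\text{outside }Z .
\]
\end{lemma}

\begin{proof}
Take $\kappa=1$ first, and let $q=\sqrt{\chi_4}\in[\frac12,1)$. The right hand side of \eqref{model} is
\[
\frac12-\frac{4q^2-1}{2(1+\rho)} .
\]
It is nondecreasing in $\rho$ and equals $1-q$ at $\rho=2q$. On the other hand,
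\[
\frac{d\log q}{d\log X}=\frac{1-q^2}{2}<1-q .
\]
Therefore $\rho_1/(2q)$ increases strictly from its initial value $1$. As $q\to1$, there is $\delta>0$ with $\rho_1\geq2+\delta$ for large $X$. The right hand side is then at least $\frac12-\frac{3}{2(3+\delta)}>0$, so $\rho_1\to\infty$.

By continuous dependence, we can fix $\kappa\in(\frac{11}{12},1)$ such that $\rho_\kappa$ exceeds $7$ somewhere. For $\rho\geq7$ we have $2\Theta_4\leq\frac{11}{16}$, so the right hand side of \eqref{model} is at least $\frac14$. This proves the first assertion.

Now solve \eqref{ode} for $\tau\geq0$ with $S=\kappa/\Theta_4(X,\rho)$ and $a(0)=b(0)=1$. Since $\kappa\leq S\leq4$, the solution is global. It satisfies $\rho=\rho_\kappa(X)$. From $d\log a=(1+\rho)^{-1}d\log X$ we see that $a$ is bounded. Hence
\[
V=\tfrac12as^2(1+\rho^{-1})\leq Cs^2\qquad\text{for }s\leq t .
\]
Extend $V$ symmetrically. The extension is $C^2$ across $\{s=t>0\}$ because $V_s=V_t$ there.

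Let $W=V^{\gamma/2}$. We have $DV=\Lambda z$ and $2V=\langle\Lambda z,z\rangle$, so the Cauchy--Schwarz inequality gives $DV\otimes DV\leq2V\Lambda$. For $s\leq t$, it follows that $D^2W$ is a positive multiple of
\[
D^2V-\frac{1-\kappa}{2V}\,DV\otimes DV\geq D^2V-(1-\kappa)\Lambda=\kappa H(a,b,\rho,1/\Theta_4).
\]
The last matrix lies in $\ov\cP_4$.
\end{proof}

Next we study the monomial
\[
M=s^{7/4}t^{1/4}.
\]
It has $\rho\equiv7$, $S\equiv2$, $X=7e^{2\tau}$ and $b=\frac14e^{-7\tau/4}$. Set $X_4=100$ and $X_5=40$.

\begin{lemma}\label{mono}
The function $M$ is admissible in $\{0<s\leq t\}$, and
\[
\frac{d}{d\tau}\log F(D^2M)\geq\frac1{100}\qquad\text{when }X\geq X_l .
\]
\end{lemma}

\begin{proof}
By \eqref{block}, the eigenvalues of $b^{-1}D^2M$ are $X$ and $1$, each repeated $m-1$ times, together with the roots $\lambda_\pm$ of
\[
\lambda^2-\tfrac34(X-1)\lambda-X=0 .
\]
Denote this vector of eigenvalues by $\lambda(X)$. For $X\geq1$ we have $-\frac43<\lambda_-\leq-1$ and $\lambda_+=X/|\lambda_-|\leq X$. Admissibility follows. The relation $X=\lambda_-(4\lambda_-+3)/(4+3\lambda_-)$ shows that $|\lambda_-|$ increases with $X$, so $\lambda_+/X$ decreases. Thus the numbers $d_\pm=\lambda_\pm-X\,d\lambda_\pm/dX$ satisfy $d_+\geq0$ and $d_++d_-=-\frac34$.

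Write $f_\pm$ for the derivatives of $f$ with respect to $\lambda_\pm$. Since $f_-\geq f_+$, we get $d_+f_++d_-f_-\leq-\frac34f_-$. Euler's identity and \eqref{fi} now give
\begin{equation}\label{Pi}
\Pi:=1-X\frac{d}{dX}\log f(\lambda(X))\leq\sum_J\omega_J\,\frac{k_J-\frac34e_J}{\lambda_J}.
\end{equation}
Here $k_J$ counts the indices in $J$ that belong to the eigenvalue $1$, while $e_J=1$ if $J$ contains the index of $\lambda_-$ and $e_J=0$ otherwise. Call an index \emph{large} if it belongs to $X$ or to $\lambda_+$. There are $m$ large indices.

Consider first the sets $J$ with no large index. The quotient in \eqref{Pi} equals $1$ if $e_J=0$. If $e_J=1$, then $k_J\geq3$ and the quotient is at most $(k_J-\frac34)/(k_J-\frac43)<\frac32$. These sets have total weight at most $2^{-l}$, because $\binom mj\leq2^{-j}\binom{2m}j$.

If $J$ contains a large index, then $\lambda_J\geq\lambda_++\lambda_-=\frac34(X-1)$. Pair the $m-1$ indices $i$ belonging to $1$ with the $m-1$ indices $i'$ belonging to $X$. Fix $i$, and suppose that $J$ contains $i$ and a large index. Let $J'=J$ if $i'\in J$, and let $J'=(J\setminus\{i\})\cup\{i'\}$ otherwise. The map $J\mapsto J'$ is injective and preserves weights, and
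\[
i'\in J',\qquad\lambda_{J'}\leq\lambda_J+X-1\leq\tfrac73\lambda_J .
\]
A set with $j\geq1$ indices belonging to $X$ has $\lambda_J\geq j(X-\frac43)$. So the sets with a large index contribute to \eqref{Pi} at most
\[
\frac73\sum_{i'}\sum_{J\ni i'}\frac{\omega_J}{\lambda_J}\leq\frac{7}{3X-4}.
\]
We conclude that, for $X\geq X_l$ and both values of $l$,
\[
\Pi\leq\frac32\cdot2^{-l}+\frac7{3X-4}<\frac3{25}.
\]
Since $\frac{d}{d\tau}\log F(D^2M)=-\frac74+2(1-\Pi)$, the lemma follows.
\end{proof}

We return to equation \eqref{eq}. Given $a,b,\rho>0$, there is a unique real number $S=S(a,b,\rho)$ such that $H(a,b,\rho,S)\in\cP_l$ and $F(H)=1$. It depends smoothly on $(a,b,\rho)$, because $\de_SF(H)<0$. With this choice of $S$, the system \eqref{ode} is equivalent to \eqref{eq}. It is invariant under $(a,b,\tau)\mapsto(b,a,-\tau)$. The set $\{S=0\}=\{F(\Lambda)=1\}$ consists of stationary points $(a,b)$, so $S$ has a constant sign along each solution. We impose the initial condition
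\begin{equation}\label{init}
a(0)=b(0)=\alpha>0 .
\end{equation}
If $\alpha\leq1$, then $S\leq0$ and $b$ is nondecreasing. If $\alpha>1$, then $0<S<1/\Theta_l\leq l$ for $\tau\geq0$. In that case the solution is global, $X$ increases, and $b$ decreases to a limit $b_\infty\geq0$.

\begin{proposition}\label{shoot}
There is $\alpha_*>1$ such that $b_\infty>0$ for $1\leq\alpha<\alpha_*$, while for $\alpha=\alpha_*$ we have $b_\infty=0$ and $\rho<7$ on $[0,\infty)$.
\end{proposition}

\begin{proof}
Throughout the proof, $\alpha\geq1$.

\medskip
\noindent{\bf Step 1.} {\it If $\rho(\tau_1)<\frac1{80}$, then $\rho<\frac15$ on $[\tau_1,\infty)$ and $b_\infty>0$. If $\rho\geq\frac1{80}$ everywhere, then $b_\infty=0$.}

\medskip
Suppose that $\rho(\tau_1)<\frac1{80}$. As long as $X\leq16$, the formula $\rho=Xe^{-2\tau}$ gives $\rho<\frac15e^{-2(\tau-\tau_1)}$. When $X\geq16$ and $\rho\leq\frac15$, we have $\Theta_l\geq\frac23$, and hence $(\log\rho)'\leq-\frac12$. So $\rho$ stays below $\frac15$ and decays exponentially. Then $|(\log b)'|\leq l\rho$ is integrable, and $b_\infty>0$.

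Suppose instead that $\rho\geq\frac1{80}$ everywhere. Then $X\to\infty$ and $d\log b\leq-\frac1{81}\,d\log X$, so $b_\infty=0$.

\medskip
\noindent{\bf Step 2.} {\it If $\tau_1>0$ is the first time at which $\rho=7$, then $\rho'(\tau_1)>0$.}

\medskip
On $[0,\tau_1]$ we have $\rho\leq7$ and $0<S<1/\Theta_l$. Therefore
\[
\frac{d\log\rho}{d\log X}=1-\frac2S\leq1-2\Theta_l\leq1-\frac{7}{4l}-\frac{\chi_l}{4}.
\]
Integrating, we obtain
\[
\rho\leq X^{1-\frac7{4l}}\left(\frac{l}{X+l-1}\right)^{1/4}\leq l^{1/4}X^{\frac34-\frac7{4l}} .
\]
Since $4^{1/4}100^{5/16}<7$ and $5^{1/4}40^{2/5}<7$, it follows that $X(\tau_1)>X_l$.

Suppose that $\rho'(\tau_1)=0$. Then $S=2$ and $S'=(\log\rho)''\leq0$ at $\tau_1$. At this point $a$, $b$, $\rho$ and their first derivatives agree with those of a positive multiple of $M$. Differentiating $\log F(H(a,b,\rho,S))=0$, we get
\[
0=\frac{d}{d\tau}\log F(D^2M)+S'\,\de_S\log F(H).
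\]
The first term is positive by Lemma \ref{mono}, and the second is nonnegative. This is a contradiction.

\medskip
\noindent{\bf Step 3.} {\it If $\alpha$ is large, then $\rho>7$ somewhere.}

\medskip
Let $\kappa$ be as in Lemma \ref{W}. Choose $\ov X$ with $\rho_\kappa(\ov X)>7$, and put $\ov\tau=\kappa^{-1}\log\ov X$. On $[0,\ov\tau]$, the triple $(a/\alpha,b/\alpha,\rho)$ stays in a compact subset of $\{a\geq b>0,\ \rho>0\}$ that is independent of $\alpha$. On this set, $F(H)$ with $S=\kappa/\Theta_l$ has a positive minimum. By homogeneity, for large $\alpha$ we have
\[
F(H(a,b,\rho,\kappa/\Theta_l))>1\quad\text{on }[0,\ov\tau].
\]
Thus $S>\kappa/\Theta_l\geq\kappa/\Theta_4\geq\kappa$ on $[0,\ov\tau]$. Consequently $X$ reaches $\ov X$, and comparison with \eqref{model} gives $\rho\geq\rho_\kappa(\ov X)>7$ at that time.

\medskip
\noindent{\bf Step 4.} Let $\mathcal G$ be the set of $\alpha\geq1$ for which there is $\tau_1$ with $\rho(\tau_1)<\frac1{80}$ and $\rho<7$ on $[0,\tau_1]$. This set is open in $[1,\infty)$ and contains $1$. By Step 1, every $\alpha\in\mathcal G$ has $b_\infty>0$ and $\rho<7$ on $[0,\infty)$. By Step 3, $\mathcal G$ is bounded.

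Let $\alpha_*$ be the smallest number in $[1,\infty)\setminus\mathcal G$. For $\alpha=\alpha_*$, continuity gives $\rho\leq7$, and then Step 2 gives $\rho<7$. Since $\alpha_*\notin\mathcal G$, we must have $\rho\geq\frac1{80}$ everywhere. Hence $b_\infty=0$ by Step 1.
\end{proof}

Let $U=\frac12(as^2+bt^2)$ be the function given by $\alpha=\alpha_*$. By the invariance of the system, $U$ is a symmetric, smooth, admissible solution of \eqref{eq} outside $Z$. For $s\leq t$ we have $U=\frac12bt^2(1+\rho)\leq4bt^2$. So $U$ extends continuously by zero to $Z$. Moreover, $sU_s/U=2\rho/(1+\rho)\leq\frac74$ for $s\leq t$, and $U(t,t)=\alpha_*t^2$. Therefore
\begin{equation}\label{UM}
U\geq M\qquad\text{for }s\leq t .
\end{equation}
In particular, no $C^2$ function touches $U$ from above at a point of $Z\setminus\{0\}$.

\section{Proof of Theorem \ref{main}}

We first record two comparison principles that allow for singularities on $Z$. The Hessian of $-r^{-2}$ has eigenvalues $2r^{-4}(1,\dots,1,-3)$, so it lies in $\ov\cP_4\subset\ov\cP_l$.

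\begin{lemma}\label{comp}
Let $u$ be a weak solution on a closed ball $\ov B$.
\begin{enumerate}
\item If $0<\theta\leq1$ and $u\leq\theta U$ on $\de B$, then $u\leq\theta U$ in $B$.
\item Let $G\subset B$ be open and $\phi\in C(\ov G)$. Suppose that $\phi$ is $C^2$ and admissible in $G\setminus Z$, with $F(D^2\phi)\geq1$ there. Suppose also that no $C^2$ function touches $\phi$ from above at a point of $(G\cap Z)\setminus\{0\}$. If $\phi\leq u$ on $\de G$, then $\phi\leq u$ in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to show, for smooth $u$, that $u-\theta U$ and $\phi-u$ attain their maxima on the boundary. Let $\ve>0$.

By ellipticity, $(1+\ve)u-\theta U$ has no interior maximum outside $Z$. It has none on $Z$ either, because $U$ vanishes on the two $m$-planes that form $Z$, and $u$ is strictly subharmonic on them.

The function $(1+\ve)(\phi-\ve r^{-2})-u$ tends to $-\infty$ at the origin. It has no interior maximum on $Z\setminus\{0\}$ by hypothesis, and none outside $Z$ by ellipticity. Now let $\ve\to0$.
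\end{proof}

The function $W$ gives the following regularity criterion.

\begin{proposition}\label{reg}
Let $u$ be an entire weak solution. Then $u$ is an analytic admissible solution outside $Z$. If $u$ is not constant on $Z$, then it is an analytic admissible solution on all of $\R^{2m}$.
\end{proposition}

\begin{proof}
Let $\omega>0$ be the total weight of the sets $J\subset\{m+1,\dots,2m\}$. We claim that
\begin{equation}\label{growth}
u(s,t)-u(0)\geq\tfrac12s^2(t/s)^{2\omega}\qquad\text{for }0<s\leq t .
\end{equation}
If this fails at $(s,t)$, choose $h$ strictly between the two sides and let
\[
Q=h\left(\frac{|x|^2}{s^2}+\frac{|y|^2}{t^2}\right).
\]
By the definition of $f$, we have $F(D^2Q)\leq2hs^{-2}(s/t)^{2\omega}<1$. By monotonicity, $u-u(0)<h\leq Q$ on the boundary of $\{|x|<s,\ |y|<t\}$. The comparison principle then gives $u-u(0)<Q$ at the origin, which is absurd. This proves \eqref{growth}.

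Put $u_\infty=\lim_{t\to\infty}u(0,t)\in(-\infty,\infty]$. Let $z_0$ be a point at which regularity is asserted. We can choose $c<u_\infty$ and $N>0$ such that
\[
w=NW+c\qquad\text{satisfies}\qquad w(z_0)>u(z_0).
\]
If $z_0\notin Z$, this holds for large $N$. If $z_0\in Z$, then $u(0,\cdot)$ is a nonconstant subharmonic function on $\R^m$. So $u(z_0)<u_\infty$, and we take $c$ between these two values.

We show that $w<u$ outside a large ball. By symmetry, assume $s\leq t$. Fix $c'\in(c,u_\infty)$, and choose $\delta>0$ such that $w<c'$ when $s\leq\delta$. For such $s$ and large $t$, we have
\[
u(s,t)\geq u(0,t)>c'>w .
\]
For $\delta\leq s\leq t$, put $\ve=\min(2-\gamma,2\omega)>0$. By \eqref{growth},
\[
u-u(0)\geq\tfrac12\delta^{2-\gamma-\ve}\,t^{\ve}s^\gamma .
\]
Since $W\leq Cs^\gamma$, we again have $u>w$ for large $t$. Fix $R>|z_0|$ such that $w<u$ on $\de B_R$.

The function $W$ is nonnegative and vanishes on $Z$, so by Lemma \ref{W} it is subharmonic on every affine $4$-plane. Hence the mollifications of $w$ have Hessian in $\ov\cP_4\subset\ov\cP_l$. Replace $w$ by a mollification that still satisfies the strict inequalities at $z_0$ and on $\de B_R$.

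Let $u_j$ be smooth solutions converging to $u$ on $\ov B_{4R}$. Their gradients are uniformly bounded in $B_R$ by Lemma \ref{grad}. For large $j$, apply Lemma \ref{pog} on $\{w>u_j\}\cap B_R$. It bounds $D^2u_j$ in a fixed neighborhood of $z_0$, uniformly in $j$. The equation is uniformly elliptic there, so the Evans--Krylov and Schauder estimates \cite{CC} show that $u$ is a smooth admissible solution near $z_0$. Smooth solutions of analytic elliptic equations are analytic \cite{Morrey}.
\end{proof}

We call $u$ \emph{scale monotone} if $T_\mu u(z)$ is nondecreasing in $\mu$ for every $z$, on the range where it is defined. The choice of $\alpha_*$ makes $U$ minimal in the following sense.

\begin{lemma}\label{minimal}
Let $u$ be a scale monotone weak solution, on a closed ball or on $\R^{2m}$. If $u\leq U$ and $u(0)=0$, then $u=U$.
\end{lemma}

\begin{proof}
Since $u$ is nondecreasing in $s$ and $t$, we have $0\leq T_\mu u\leq U$. As $\mu\downarrow0$, the functions $T_\mu u$ decrease to an entire weak solution $\tilde U$. It is homogeneous of degree two and vanishes on $Z$. By Proposition \ref{reg}, it is smooth and admissible outside $Z$. The functions $s^{m-1}\tilde U_s$ and $t^{m-1}\tilde U_t$ are nonnegative and strictly increasing in $s$ and $t$ respectively, hence positive.

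So $\tilde U$ is given by a solution of \eqref{ode} and \eqref{init}, and $\tilde U\leq U$ gives $\alpha\leq\alpha_*$. Since $\tilde U\geq\frac12bt^2$ and $\tilde U$ vanishes on $Z$, we have $b\to0$ as $\tau\to\infty$. This excludes $\alpha\leq1$, and by Proposition \ref{shoot} it forces $\alpha=\alpha_*$. Therefore $U=\tilde U\leq u\leq U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $\frac12<\theta<1$, let $v_\theta$ be the weak solution on $\ov B_1$ with boundary values $\theta U$. By Lemma \ref{comp},
\begin{equation}\label{sandwich}
U-(1-\theta)\max_{\de B_1}U\leq v_\theta\leq\theta U .
\end{equation}
For $\mu<1$ we have $T_\mu v_\theta\leq\theta U=v_\theta$ on $\de B_1$, and hence $T_\mu v_\theta\leq v_\theta$ in $B_1$. So $v_\theta$ is scale monotone. Since $v_\theta\neq U$, Lemma \ref{minimal} gives $v_\theta(0)<0$.

By Lemma \ref{mono}, we can fix $\delta\in(0,1)$ such that
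\begin{equation}\label{Mbig}
F(D^2M)\geq2\qquad\text{for }0<s<\delta t .
\end{equation}
Let $z_1$ be a unit vector with $s=\delta t$. The quantity $T_\mu v_\theta(z_1)$ equals $\theta U(z_1)$ at $\mu=1$ and tends to $-\infty$ as $\mu\to0$. Choose $\mu_\theta\in(0,1)$ at which it equals $\frac12U(z_1)$. By \eqref{sandwich} and scale monotonicity, $\mu_\theta\to0$ as $\theta\to1$. The function
\[
u_\theta=T_{\mu_\theta}v_\theta
\]
is a scale monotone weak solution on the ball of radius $R_\theta=1/\mu_\theta$. It satisfies
\begin{equation}\label{norm}
u_\theta\leq U,\qquad u_\theta(z_1)=\tfrac12U(z_1).
\end{equation}
From now on, $\theta$ is so close to $1$ that $R_\theta>4$, and constants do not depend on $\theta$.

We first bound $A_\theta=-u_\theta(0)=-\min u_\theta$. Suppose that $A_\theta\geq1$. By Lemma \ref{grad} and \eqref{norm}, $u_\theta$ has Lipschitz constant at most $CA_\theta$ in $B_1$. So $u_\theta\leq-A_\theta/2$ on a ball of fixed radius about the origin. Since $u_\theta$ is subharmonic, the mean value inequality on $B_2(z_1)$ gives
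\[
0<u_\theta(z_1)\leq C-cA_\theta .
\]
Thus $A_\theta\leq A$ for a uniform constant $A$.

Next we estimate $u_\theta$ on $Z$. Let
\[
G=\{s<\delta t,\ 1<r<R_\theta\},\qquad\phi=\tfrac12M-(A+1)r^{-2}.
\]
By \eqref{Mbig}, $\phi$ satisfies the hypotheses of Lemma \ref{comp}(2). On the part of $\de G$ where $r=1$, we have $\phi\leq-A\leq u_\theta$. Where $r=R_\theta$, we have $u_\theta=\theta U\geq\frac12U$. Where $s=\delta t$, scale monotonicity and \eqref{norm} also give $u_\theta\geq\frac12U$. Hence $\phi\leq u_\theta$ on $\de G$ by \eqref{UM}, and therefore in $G$. In particular,
\begin{equation}\label{axis}
-(A+1)t^{-2}\leq u_\theta(0,t)\leq0\qquad\text{for }1<t<R_\theta .
\end{equation}

Since $-A\leq u_\theta\leq U$, a subsequence converges as $\theta\to1$ to a scale monotone entire weak solution $u$. This limit satisfies $-A\leq u\leq U$, as well as \eqref{norm} and \eqref{axis}. By \eqref{norm} we have $u\neq U$, so Lemma \ref{minimal} gives $u(0)<0$. By \eqref{axis}, $u(0,t)\to0$ as $t\to\infty$. Thus $u$ is bounded and nonconstant on $Z$. Proposition \ref{reg} shows that it is an analytic admissible solution on all of $\R^{2m}$. It is not a polynomial, since a polynomial that is bounded on a subspace is constant there.

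Finally, $0\leq u-u(0)\leq C(1+r^2)$. Applying Lemma \ref{grad} with $R=|z|$ gives $D^2u(z)\geq-CI$ for $|z|\geq1$, and $D^2u$ is bounded in $B_1$. So $u-u(0)$ has all the required properties.
\end{proof}

\begin{remark}\label{sigmak}
The construction uses that the admissible cone in $\R^{2m}$ is contained in $\cP_m$ and contains $\cP_4$. No G{\aa}rding cone $\Gamma_k$ has both properties. The first forces $k>m$, as the vector with $m$ ones and $m$ zeros shows. The second forces $k<m$, as the vector $(1,\dots,1,-1)$ shows. So the method does not apply to $\sigma_k=1$.
\end{remark}

\section{Proofs of Theorems \ref{cone} and \ref{lower}}

\begin{proof}[Proof of Theorem \ref{cone}]
Let $u$ be the limit constructed in Section 4. As $\mu\uparrow\infty$, the functions $T_\mu u$ increase and converge locally uniformly to an entire weak solution. The limit is homogeneous of degree two, lies below $U$ and vanishes at the origin. By Lemma \ref{minimal}, it equals $U$. Adding a constant to $u$ does not change this limit.

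It follows that $U$ is a viscosity solution on $\R^{2m}$. It is semiconvex, because $D^2T_\mu u\geq-CI$ for all $\mu$. By Proposition \ref{reg}, it is analytic outside $Z$. By \eqref{UM}, its zero set is exactly $Z$, and it is not $C^{1,1}$ near any point of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Let $v$ be the weak solution on $\ov B_1$ with boundary values $U+W$. By Lemma \ref{grad}, it is Lipschitz near the origin. Since $D^2W\in\ov\cP_l$ outside $Z$, Lemma \ref{comp}(2) applies to $\phi=U+W$ and gives $v\geq U+W$.

On each of the two $m$-planes that form $Z$, the function $v$ is subharmonic with zero boundary values. Hence $v=0$ on $Z\cap B_1$. For $|x|=|y|=\ve<1$, we obtain
\[
v(x,0)+v(0,y)-2v\left(\frac x2,\frac y2\right)\leq-2W\left(\frac x2,\frac y2\right)=-c\,\ve^\gamma
\]
with $c>0$. This is the first assertion.

The smooth solutions that converge to $v$ are bounded in $C^1(B_{1/4})$ by Lemma \ref{grad}. If their Hessians were uniformly bounded below near the origin, then $v$ would be semiconvex there. Since $\gamma<2$, this contradicts the last inequality as $\ve\to0$.
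\end{proof}

\begin{thebibliography}{99}

\bibitem{BCGJ} J. Bao, J. Chen, B. Guan and M. Ji, {\em Liouville property and regularity of a Hessian quotient equation}, Amer. J. Math. {\bf 125} (2003), 301--316.

\bibitem{BDG} E. Bombieri, E. De Giorgi and E. Giusti, {\em Minimal cones and the Bernstein problem}, Invent. Math. {\bf 7} (1969), 243--268.

\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, {\em Fully Nonlinear Elliptic Equations}, Amer. Math. Soc., Providence, 1995.

\bibitem{CNS} L. A. Caffarelli, L. Nirenberg and J. Spruck, {\em The Dirichlet problem for nonlinear second order elliptic equations. III. Functions of the eigenvalues of the Hessian}, Acta Math. {\bf 155} (1985), 261--301.

\bibitem{CY} S.-Y. A. Chang and Y. Yuan, {\em A Liouville problem for the sigma-2 equation}, Discrete Contin. Dyn. Syst. {\bf 28} (2010), 659--664.

\bibitem{CW} K.-S. Chou and X.-J. Wang, {\em A variational theory of the Hessian equation}, Comm. Pure Appl. Math. {\bf 54} (2001), 1029--1064.

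\bibitem{CD} J. Chu and S. Dinew, {\em Liouville theorem for a class of Hessian equations}, preprint, 2023.

\bibitem{CJ} J. Chu and H. Jiao, {\em Curvature estimates for a class of Hessian type equations}, Calc. Var. Partial Differential Equations {\bf 60} (2021), Paper No. 90.

\bibitem{Dinew} S. Dinew, {\em Interior estimates for $p$-plurisubharmonic functions}, Proc. Amer. Math. Soc. {\bf 151} (2023).

\bibitem{Dong} W. Dong, {\em Curvature estimates for $p$-convex hypersurfaces of prescribed curvature in Riemannian manifolds}, Rev. Mat. Iberoam. {\bf 39} (2023).

\bibitem{HS} R. Hardt and L. Simon, {\em Area minimizing hypersurfaces with isolated singularities}, J. Reine Angew. Math. {\bf 362} (1985), 102--129.

\bibitem{HL} F. R. Harvey and H. B. Lawson, Jr., {\em $p$-convexity, $p$-plurisubharmonicity and the Levi problem}, Indiana Univ. Math. J. {\bf 62} (2013), 149--169.

\bibitem{HJ} J. Hu and H. Jiao, {\em A Liouville theorem for the real $k$-Hessian equation with a one-sided growth condition}, preprint, arXiv:2610.35565.

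\bibitem{LRW} M. Li, C. Ren and Z. Wang, {\em An interior estimate for convex solutions and a rigidity theorem}, J. Funct. Anal. {\bf 270} (2016), 2691--2714.

\bibitem{LW} Z. Li and K. Wu, {\em Interior Hessian estimates for the quadratic Hessian equation}, preprint, arXiv:2608.23233.

\bibitem{Mooney} C. Mooney, {\em Strict 2-convexity of convex solutions to the quadratic Hessian equation}, Proc. Amer. Math. Soc. {\bf 149} (2021), 2473--2477.

\bibitem{Morrey} C. B. Morrey, Jr., {\em On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I}, Amer. J. Math. {\bf 80} (1958), 198--218.

\bibitem{NTV} N. Nadirashvili, V. Tkachev and S. Vl\u{a}du\c{t}, {\em A non-classical solution to a Hessian equation from Cartan isoparametric cubic}, Adv. Math. {\bf 231} (2012), 1589--1597.

\bibitem{Pog} A. V. Pogorelov, {\em The Minkowski Multidimensional Problem}, John Wiley, 1978.

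\bibitem{QYZZ} G. Qiu, J. Yan, X. Zhou and R. Zhu, {\em Rigidity for semiconvex entire solutions of Hessian quotient equations}, preprint, arXiv:2611.31992.

\bibitem{RWY} C. Ren, Z. Wang and S. Yin, {\em Global second derivative estimates for $k$-Hessian equations with general right-hand sides}, preprint, arXiv:2612.38393.

\bibitem{Sha} J. P. Sha, {\em $p$-convex Riemannian manifolds}, Invent. Math. {\bf 83} (1986), 437--447.

\bibitem{SY} R. Shankar and Y. Yuan, {\em Rigidity for general semiconvex entire solutions to the sigma-2 equation}, Duke Math. J. {\bf 171} (2022), 3201--3214.

\bibitem{SUW} W. Sheng, J. Urbas and X.-J. Wang, {\em Interior curvature bounds for a class of curvature equations}, Duke Math. J. {\bf 123} (2004), 235--264.

\bibitem{Tr} N. S. Trudinger, {\em On the Dirichlet problem for Hessian equations}, Acta Math. {\bf 175} (1995), 151--164.

\bibitem{Warren} M. Warren, {\em Nonpolynomial entire solutions to $\sigma_k$ equations}, Comm. Partial Differential Equations {\bf 41} (2016), 848--853.

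\bibitem{Wu} H. Wu, {\em Manifolds of partially positive curvature}, Indiana Univ. Math. J. {\bf 36} (1987), 525--548.

\bibitem{ZZ} X. Zhou and R. Zhu, {\em Rigidity for convex entire solutions to the $k$-Hessian equation}, preprint, arXiv:2609.20445.

\end{thebibliography}
\end{document}
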